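# A short proof of the equilibrium theorem for the network concert queueing game

Claude

*Autonomous unpublished manuscript*

**Abstract.** In the network concert queueing game of Honnappa and Jain, several fluid populations choose when to arrive and which of $K$ parallel queues to join. The main theorem says that there is exactly one equilibrium and gives it explicitly. We give a short, elementary proof. The upper envelope of $N$ straight lines determines the arrivals at every queue, and counting arrivals at its corners determines the envelope. The proof uses no differentiation, duality or fixed-point theorem, and assumes no regularity of the arrival distributions.

## 1. Introduction

### Known results

The concert queueing game was introduced and solved for one queue by Juneja and Jain [2] and by Jain, Juneja and Shimkin [3]. Honnappa and Jain [1] treated parallel queues with different rates and opening times. Their main result is the existence, uniqueness and explicit form of the equilibrium: Theorem 4 for one population and Theorem 6 for $N$ populations. All numbering and comments here refer to the 2011 arXiv version.

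The argument in [1] takes absolute continuity of equilibria without proof. It then proves three structural lemmas: all queues finish together, no queue idles, and the populations arrive in order without gaps. Next it derives four families of equal-cost relations, two of them by induction, and solves them for the routing probabilities. Uniqueness is a separate argument, omitted for $N>1$.

Several other methods are known for related, and in some respects more general, single-queue models.

- Lindsey [4] proves existence and uniqueness for general costs using fixed-point arguments.
- Juneja and Shimkin [5] give a simpler geometric treatment, with an iterative construction and a uniqueness proof. They allow nonlinear costs and time-varying service.
- Akamatsu, Wada, Iryo and Hayashi [6] assume that arrival rates exist, pass to an infinite-dimensional linear program, and use duality and optimal transport.
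- Bar-Gera, Boyles and Ravner [7] treat a continuum of types through first-order conditions and a sequence of structural lemmas.

For a different two-queue network, Bandyopadhyay and Juneja [8] also use structural lemmas and exclude singular continuous profiles by assumption. See [9] for a survey. My descriptions of [4] and [5] rely on their abstracts and on [8, 9].

### What is new

The equilibrium formulas are due to [1]. The envelope of iso-cost curves is a familiar device in the bottleneck literature (see [4, 10] and the dual constraints in [6]).

The contribution is the proof, which rests on Lemma 2 below. That lemma solves the equilibrium condition at one queue exactly, for an arbitrary arrival measure, by two short inequalities. The same envelope serves every queue, so the network is handled by taking a sum. This gives three simplifications.

1. Absolute continuity, the absence of gaps, the common finishing time and the routing probabilities are all read off from one formula. There is no system of routing equations to solve.
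2. The two directions of the lemma give uniqueness and existence, including optimality against every deviation.
3. One argument covers all $N$ and $K$, arbitrary population sizes, equal opening times, and queues that open too late to be used.

The complete proof is Section 3, and it uses no result from the literature. Section 4 converts the answer to the notation of [1]. Section 5 derives the one-population price of anarchy and shows that the multi-population bound stated in [1] is false.

## 2. The game and the theorem

Write $x^+=\max\{x,0\}$ and $x\wedge y=\min\{x,y\}$.

Queue $k\in\{1,\dots,K\}$ opens at time $s_k$ and then serves in FIFO order at rate $\mu_k>0$, where $0=s_1\le\dots\le s_K$. Population $i\in\{1,\dots,N\}$ has mass $m_i>0$ and cost weights $\alpha_i,\beta_i>0$. In [1], every $m_i$ is $1$. Put $\gamma_i=\alpha_i/(\alpha_i+\beta_i)$ and assume, as in [1], that
$$\gamma_1<\dots<\gamma_N .$$

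A *profile* is a family of finite Borel measures $F_{ik}$ on $\mathbb R$ with $\sum_kF_{ik}(\mathbb R)=m_i$. The measure $F_{ik}$ records the arrival times of population $i$ at queue $k$. Put $F_k=\sum_iF_{ik}$, and write $F_k(t)$ for the mass of $(-\infty,t]$.

The game is defined by the usual fluid waiting time
$$
W_k(t)=\frac{X_k(t)+\sup_{u\le t}(-X_k(u))^+}{\mu_k}+(s_k-t)^+,
\qquad X_k(t)=F_k(t)-\mu_k(t-s_k)^+ . \tag{1}
$$
A user of population $i$ who joins queue $k$ at time $t$ pays
$$C_{ik}(t)=\alpha_iW_k(t)+\beta_i\bigl(t+W_k(t)\bigr).$$

A profile is an *equilibrium* if, for all $i,k$ and $F_{ik}$-almost every $t$,
$$C_{ik}(t)\le C_{il}(u)\qquad\text{for all queues } l \text{ and all } u\in\mathbb R. \tag{2}$$
Both sides are evaluated under the given profile, as in the proofs of [1]. That paper requires (2) at every point of the support. We prove uniqueness under the weaker requirement and existence under the stronger one.

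The total service capacity up to time $x$ is
$$S(x)=\sum_k\mu_k(x-s_k)^+ .$$
It vanishes for $x\le0$, and it is continuous, strictly increasing and unbounded on $[0,\infty)$. We can therefore define $0=\tau_0<\dots<\tau_N$ and $T_0<\dots<T_N$ by
$$
S(\tau_i)=m_1+\dots+m_i,\qquad T_N=\tau_N,\qquad T_{i-1}=T_i-\frac{\tau_i-\tau_{i-1}}{\gamma_i}\qquad(1\le i\le N). \tag{3}
$$

**Theorem 1.** *The game has exactly one equilibrium. In it, population $i$ sends to queue $k$ the mass*
$$p_{ik}=\mu_k(\tau_i-s_k)^+-\mu_k(\tau_{i-1}-s_k)^+ ,$$
*at the constant rate $\gamma_i\mu_k$, during the interval*
$$\Bigl[T_i-\frac{p_{ik}}{\gamma_i\mu_k},\,T_i\Bigr]\subseteq[T_{i-1},T_i].$$
*Condition (2) holds on the whole support of $F_{ik}$, and each user of population $i$ pays $(\alpha_i+\beta_i)\tau_i-\alpha_iT_i$.*

## 3. The proof

Let $D_k(t)=t+W_k(t)$ be the departure time of a user who joins queue $k$ at time $t$. Then
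$$C_{ik}(t)=(\alpha_i+\beta_i)\bigl(D_k(t)-\gamma_it\bigr). \tag{4}$$
Since $t-(t-s_k)^++(s_k-t)^+=s_k$, definition (1) reads
$$
D_k=G_k+I_k,\qquad G_k(t)=s_k+\frac{F_k(t)}{\mu_k},\qquad I_k(t)=\sup_{u\le t}\bigl(u-G_k(u)\bigr)^+ .
$$
The idle time $I_k$ is finite and nondecreasing, and $D_k(t)\ge\max\{t,G_k(t)\}$.

### One queue

Let $L$ be the maximum of finitely many affine functions with slopes in $(0,1)$. Then $L$ is continuous and increasing, while $L(t)-t$ decreases strictly from $+\infty$ to $-\infty$. Let $T$ be the unique point with $L(T)=T$. In the lemma we drop the index $k$.

**Lemma 2.** *For any finite arrival measure $F$, the following are equivalent.*

*(a) $D\ge L$ everywhere, with equality $F$-almost everywhere.*

*(b) $F(t)=\mu\bigl(L(t\wedge T)-s\bigr)^+$ for all $t$.*

*When they hold, $D=L$ on the whole support of $F$.*

*Proof.* Let $H(t)=\mu(L(t\wedge T)-s)^+$, and assume (a).

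*Upper bound.* For $F$-almost every $u$ we have $\max\{u,G(u)\}\le D(u)=L(u)$. This gives $u\le T$, and then $F(u)\le H(u)$. Now fix $t$. Almost every $u\le t$ lies in the set $\{u:F(u)\le H(t)\}$. This set is an initial segment of $\mathbb R$, so its mass is at most $H(t)$. Hence $F(t)\le H(t)$.

*Lower bound.* Fix $t<T$ and put $\delta=L(t)-t>0$. For $u\le t$ we have $D(u)-u\ge L(u)-u\ge\delta$, so
$$u-G(u)\le I(u)-\delta\le I(t)-\delta .$$
Taking the supremum over $u\le t$ gives $I(t)\le(I(t)-\delta)^+$, which forces $I(t)=0$. Thus $G(t)=D(t)\ge L(t)$, and so $F(t)\ge H(t)$. The bound extends to $t\ge T$, because $F$ is nondecreasing and $H$ is continuous and constant on $[T,\infty)$. This proves (b).

Conversely, assume (b). For $t\le T$ we have $G(t)=\max\{s,L(t)\}\ge t$. So $I=0$ and $D=\max\{s,L\}$ on $(-\infty,T]$. For $t>T$ we have $D(t)\ge t>L(t)$. Hence $D\ge L$ everywhere, with equality on the closed set $\{t\le T:L(t)\ge s\}$, which contains the support of $F$. ∎

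### Proof of Theorem 1

**Uniqueness.** Take any equilibrium. Let $c_i=\min_{k,t}\,(D_k(t)-\gamma_it)$. The minimum exists by (2) and (4), since $m_i>0$. Define
$$\ell_i(t)=c_i+\gamma_it,\qquad L=\max_i\ell_i,\qquad E_i=\{t:\ell_i(t)=L(t)\}.$$
Then $D_k\ge L\ge\ell_i$ everywhere, and both inequalities are equalities $F_{ik}$-almost everywhere. So population $i$ arrives within $E_i$, and every queue satisfies (a) with the same $L$. By Lemma 2,
$$
F_k(t)=\mu_k\bigl(L(t\wedge T)-s_k\bigr)^+,\qquad\text{and hence}\qquad \sum_kF_k(t)=S\bigl(L(t\wedge T)\bigr). \tag{5}
$$
In particular, there are no atoms and no arrivals after $T$.

The sets $E_i$ are closed, they cover $\mathbb R$, and they are nonempty because $m_i>0$. They occur in order of slope: for $i<j$, the strictly increasing function $\ell_j-\ell_i$ is $\le0$ on $E_i$ and $\ge0$ on $E_j$. So $E_1,\dots,E_N$ are consecutive intervals, meeting at points $t_1\le\dots\le t_{N-1}$. Population $N$ arrives by time $T$, so $T\in E_N$. Put $t_N=T$.

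The mass that has arrived by time $t_i$ is exactly $m_1+\dots+m_i$. Comparing (5) with (3) gives
$$L(t_i)=\tau_i\qquad(1\le i\le N).$$
Thus $t_N=L(t_N)=\tau_N$, and $\tau_i-\tau_{i-1}=\gamma_i(t_i-t_{i-1})$ for $i\ge2$. This is the recursion (3). Therefore $t_i=T_i$ and
$$\ell_i(t)=\tau_i+\gamma_i(t-T_i). \tag{6}$$
So the data determine the lines, hence $L$, hence $F_k$ by (5). They also determine $F_{ik}$, which is the restriction of $F_k$ to $E_i$.

**Existence.** Define $\ell_i$ by (6) and put $L=\max_i\ell_i$. By (3), $\ell_i(T_{i-1})=\tau_{i-1}$, so
$$\ell_{i+1}(t)-\ell_i(t)=(\gamma_{i+1}-\gamma_i)(t-T_i)\qquad(1\le i<N).$$
Hence $L=\ell_i$ on $[T_{i-1},T_i]$. In particular, $L(T_0)=0$ and $T=T_N$.

Define $F_k$ by (5). It is carried by $(T_0,T_N]$. Let $F_{ik}$ be its restriction to $(T_{i-1},T_i]$. On this interval $F_k=\mu_k(\ell_i-s_k)^+$, so $F_{ik}$ has the stated mass, rate and arrival interval. This is a profile, because $\sum_kp_{ik}=S(\tau_i)-S(\tau_{i-1})=m_i$.

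By Lemma 2, $D_k\ge L\ge\ell_i$ everywhere, with both equalities on the support of $F_{ik}$. By (4), every point of that support minimizes the cost of population $i$ over all times and queues. The minimum cost is $(\alpha_i+\beta_i)(\tau_i-\gamma_iT_i)$. ∎

## 4. The formulas of Honnappa and Jain

We check that Theorem 1 contains Theorems 4 and 6 of [1], where $s_k$ is written $T_{s,k}$. Take $m_i=1$ and put
$$J_i=\{k:\tau_{i-1}\le s_k<\tau_i\},\qquad \mathcal J_i=J_1\cup\dots\cup J_i,\qquad R_i=\sum_{k\in\mathcal J_i}\mu_k .$$
Population $i$ uses exactly the queues in $\mathcal J_i$. At each of them its last user departs at time $D_k(T_i)=\tau_i$, so $\tau_i$ has the same meaning as in [1]. The half-open intervals settle the boundary case: a queue that opens exactly at $\tau_i$ serves nobody from population $i$.

**Theorem 6 of [1].** The equation $S(\tau_i)=i$ gives
$$\tau_i=\frac1{R_i}\Bigl(i+\sum_{k\in\mathcal J_i}\mu_ks_k\Bigr).$$
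For $i=N$ this is the stated value of $T_N$.

For $l\in J_i$, arrivals begin at $-T_{0,l}:=T_i-p_{il}/(\gamma_i\mu_l)$, and
$$
p_{il}=\mu_l(\tau_i-s_l)=\frac{\mu_l}{R_i}\Bigl(i-\sum_{k\in\mathcal J_i}\mu_k(s_l-s_k)\Bigr). \tag{7}
$$

For $k\in J_j$ with $j<i$, we have $p_{ik}=\mu_k(\tau_i-\tau_{i-1})$. So $T_{i-1}=T_i-p_{ik}/(\gamma_i\mu_k)$, and the arrivals fill $[T_{i-1},T_i]$. Moreover,
$$
1=S(\tau_i)-S(\tau_{i-1})=R_i(\tau_i-\tau_{i-1})+\sum_{l\in J_i}\mu_l(\tau_{i-1}-s_l),
\qquad
\tau_{i-1}=s_k+\frac1{\mu_k}\sum_{q=j}^{i-1}p_{qk}.
$$
Substitution gives
$$
p_{ik}=\frac{\mu_k}{R_i}\Bigl(1-\sum_{l\in J_i}\frac{\mu_l}{\mu_k}\sum_{q=j}^{i-1}p_{qk}-\sum_{l\in J_i}\mu_l(s_k-s_l)\Bigr). \tag{8}
$$
Equations (7) and (8) are the two routing formulas of that theorem.

**Theorem 4 of [1].** Here $N=1$, and the hypothesis is
$$s_K<T:=\frac{1+\sum_k\mu_ks_k}{\sum_k\mu_k}.$$
Then $S(T)=1$, so $T=\tau_1=T_1$ and every queue is used. Queue $l$ receives the mass (7) with $i=1$, spread uniformly over
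$$\Bigl[\bigl(1-\tfrac1\gamma\bigr)T+\tfrac{s_l}{\gamma},\;T\Bigr].$$

This is Theorem 4 with one misprint corrected. Its routing formula has $\mu_l$ inside the sum where (7), and Theorem 6 of [1], have $\mu_k$. For $\mu=(2,1)$ and $s=(0,\frac14)$, the printed probabilities would sum to $\frac54$.

## 5. Complements

### The price of anarchy

The social cost of a profile is $\sum_{i,k}\int C_{ik}\,dF_{ik}$. The price of anarchy $\eta$ is its equilibrium value divided by its infimum over all profiles.

**Corollary 3** (Theorem 5 and Corollary 1 of [1]). *Consider one population of mass $1$. Let $T=\tau_1$ and $p_k=\mu_k(T-s_k)^+$. Then*
$$\eta=\frac{2T}{T+\sum_kp_ks_k}\le2 .$$

*Proof.* By Theorem 1, the equilibrium cost is $\beta T$.

Take any profile, and let $q_k$ be the mass it sends to queue $k$. The cost at that queue is at least $\beta G_k$. Also $\int F_k\,dF_k\ge q_k^2/2$, by symmetry of the product measure $F_k\otimes F_k$. So the social cost is at least $\beta\sum_k\varphi_k(q_k)$, where
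$$\varphi_k(q)=s_kq+\frac{q^2}{2\mu_k}.$$
On $q\ge0$, the quadratic $\varphi_k(q)-Tq$ is smallest at $q=p_k$. Since $\sum_kq_k=\sum_kp_k=1$,
$$\sum_k\varphi_k(q_k)\ge\sum_k\varphi_k(p_k)=\tfrac12\Bigl(T+\sum_kp_ks_k\Bigr).$$
Feeding each queue with $s_k<T$ at rate $\mu_k$ during $[s_k,T]$ causes no waiting and attains this bound. ∎

Suppose all queues are used, and put $R=\sum_k\mu_k$, $A=\sum_k\mu_ks_k$ and $B=\sum_k\mu_ks_k^2$. Then $T=(1+A)/R$, and
$$\eta=\frac{2(1+A)}{1+2A+A^2-RB},$$
which is the expression in [1].

**The bound 2 fails for several populations.** Theorem 7 of [1] asserts $\eta\le2$ for equal service rates and equally spaced opening times. Take three queues of rate $1$, opening at $0,\frac13,\frac23$. Take two populations of mass $1$, with $(\alpha_1,\beta_1)=(1,1)$ and $(\alpha_2,\beta_2)=(20,10)$.

Then $\tau_1=\frac23$, $\tau_2=T_2=1$ and $T_1=\frac12$. By Theorem 1, the equilibrium social cost is $\frac56+10=\frac{65}{6}$.

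Now feed every open queue at rate $1$, with population 2 during $[0,\frac23]$ and population 1 during $[\frac23,1]$. Nobody waits, and the social cost is $10\cdot\frac7{18}+\frac{15}{18}=\frac{85}{18}$. Hence $\eta\ge\frac{39}{17}>2$.

### Simultaneous arrivals

Formula (1) places a user behind everyone who arrives at the same instant. Another convention, used for example in [8], orders such users at random. It replaces $D_k(t)$ by $\widetilde D_k(t)=\frac12(D_k(t-)+D_k(t))$. Theorem 1 also holds under this convention.

To see this, take an equilibrium and define $L$ from $\widetilde D_k$ as in Section 3. The nondecreasing function $D_k$ equals $\widetilde D_k\ge L$ outside a countable set, so $D_k(t-)\ge L(t)$ for all $t$. At an atom of $F_k$ the function $D_k$ jumps upward. There we would have $\widetilde D_k(t)>L(t)$, so the atom would be optimal for no population. Equilibria therefore have no atoms, and the two conventions agree on profiles without atoms.

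## References

1. H. Honnappa and R. Jain, *Strategic arrivals into queueing networks: the network concert queueing game*, arXiv:1112.3052 (2011). Journal version: Operations Research 63 (2015), 247–259.
2. S. Juneja and R. Jain, *The concert/cafeteria queueing problem: a game of arrivals*, Proc. VALUETOOLS (2009).
3. R. Jain, S. Juneja and N. Shimkin, *The concert queueing game: to wait or to be late*, Discrete Event Dynamic Systems 21(1) (2011).
4. R. Lindsey, *Existence, uniqueness, and trip cost function properties of user equilibrium in the bottleneck model with multiple user classes*, Transportation Science 38(3) (2004).
5. S. Juneja and N. Shimkin, *On the computation of dynamic user equilibrium in the multiclass transient fluid queue*, ACM SIGMETRICS Performance Evaluation Review 45(3) (2018), doi:10.1145/3199524.3199547.
6. T. Akamatsu, K. Wada, T. Iryo and S. Hayashi, *A new look at departure time choice equilibrium models with heterogeneous users*, arXiv:2009.11037 (2020).
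7. H. Bar-Gera, S. D. Boyles and L. Ravner, *Departure time choice with parametric heterogeneity: equilibrium and instability*, arXiv:2604.13831 (2026).
8. A. Bandyopadhyay and S. Juneja, *Game of arrivals at a two queue network with heterogeneous customer routes*, arXiv:2310.18149 (2023).
9. M. Haviv and L. Ravner, *A survey of queueing systems with strategic timing of arrivals*, arXiv:2006.12053 (2020).
10. G. F. Newell, *The morning commute for nonidentical travelers*, Transportation Science 21(2) (1987).
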